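\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}

\title{Hamiltonian lifts and the enveloping algebra}
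\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the central-rank threshold of Corr\^ea and
Noja. On the dual of a reductive Lie algebra bundle over a base of
positive dimension, a Hamiltonian unfolding always lifts to the
Poincar\'e--Birkhoff--Witt product, and it lifts to all star products
exactly when the centre has rank at most one. We obtain the first lift
by applying a single Lie algebra homomorphism to the classical data.
In central rank at most one, every other product is isomorphic to this
one. No centraliser or tensor factorisation is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the parameters of a mechanical system vary, its observables are
carried along by a Poisson connection. A Hamiltonian unfolding is such
a connection together with a covariantly closed choice of Hamiltonians
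for its curvature. Suppose that the observables have been quantised by
a star product. Can the connection and the Hamiltonians be quantised
as well, without altering that product?

\medskip

Corr\^ea and Noja answered this question on the dual of a reductive Lie
algebra bundle over a smooth connected affine complex variety of
positive dimension~\cite[Theorem~3.9]{CN}. The
Poincar\'e--Birkhoff--Witt (PBW) product accepts every unfolding. A given
unfolding lifts to all relative differential star products precisely
when the centre of the bundle has rank zero or one. We reprove both
statements, under the same hypotheses, in Theorem~\ref{thm:threshold}.

An example locates the difficulty. Let $x_1,x_2,x_3$ be the components
of angular momentum, so that $\{x_1,x_2\}=x_3$ and cyclically. Put
$c=x_1^2+x_2^2+x_3^2$ and add a central variable $z$. Over two
parameters $s,t$, the Poisson connection
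\[
 H_s=\partial_s+c\,\partial_z,\qquad
 H_t=\partial_t+(cz-sc^2)\,\partial_z
\]
is flat. Let $D_s,D_t$ be the derivations of the PBW product $\star_0$
that take the same values as $H_s,H_t$ on $s,t,x_i,z$. Then
\[
 [D_s,D_t]z=c\star_0c-c^2=-\hbar^2c/3 .
\]
No quantum Hamiltonian generates this curvature, because $z$ is central.
The remedy is to write $c\star_0c$ for $c^2$ in $D_tz$. In other words,
the Casimirs have to be quantised multiplicatively.

This remedy is essentially the whole construction. Let $\fs$ be the
semisimple part of the bundle and $Q$ the algebra of Casimirs. After an
inner change, the connection preserves $\fs\oplus Q$ and the curvature
Hamiltonians lie in $\fs\oplus Q$. We define a Lie homomorphism $\sigma$
from $\fs\oplus Q$ to the enveloping algebra, multiplicative on $Q$, and
set
\[
 D_\xi x=\sigma(H_\xi x)\quad\text{for linear }x,
 \qquad C_\hbar=\sigma(C).
\]
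Each quantum equation is then the image under $\sigma$ of the classical
one. If the centre has rank at most one, no other product has to be
considered, since all of them are isomorphic to the PBW product.

The proof in~\cite{CN} works inside an arbitrary star algebra. It
factorises that algebra as a completed tensor product involving the
centraliser of the semisimple generators, proves an equivalence between
two groupoids of lifts, and shows that the centraliser is commutative in
the cases at hand~\cite[Lemma~3.3, Theorems~3.5 and~3.9]{CN}. It also
compares the classical and quantum centres by averaging over diagram
automorphisms and descending from an \'etale
cover~\cite[Lemma~3.8]{CN}. The factorisation, the groupoids and the
centraliser are absent here, and a single induction on the order in
$\hbar$ remains. An orthogonal complement, defined directly over the
base, replaces the averaging and gluing. The centraliser method does
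give more, since it also describes the isomorphism classes of lifts. We
do not pursue that description.

Several ideas are borrowed. The normalisation by Whitehead's lemma, the
symmetrisation of free generators of the invariants, and the
counterexample in higher central rank come from~\cite{CN}. Over a field,
the rigidity of the enveloping algebra in central rank at most one is
in Bordemann, Makhlouf and Petit~\cite[Section~3]{BMP}. Choosing basic
invariants by orthogonality goes back, for reflection groups, to Flatto
and Wiener~\cite{FW}; see also~\cite{NTT}. The results we use without
proof are the PBW theorem, Gutt's theorem that the PBW product is
differential, Whitehead's lemmas, Chevalley's theorem on invariants and
the existence of a compact real form. Each is stated where it is needed.
We use neither the Duflo nor the Harish-Chandra isomorphism, and no
result of~\cite{CN}.

\medskip
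\noindent
Section~\ref{sec:setting} recalls the lifting problem and the PBW
product. Section~\ref{sec:reductive} constructs $\sigma$ and proves the
theorem.

\section{Unfoldings and the PBW product}\label{sec:setting}

The definitions below are those of~\cite[Sections~2 and~3]{CN}.
Subsection~\ref{sec:notation} introduces the bundle and its star
products, Subsection~\ref{sec:lifts} states the classical and quantum
equations together, and Subsection~\ref{sec:pbw} describes derivations
of the enveloping algebra.

\subsection{Setting and notation}\label{sec:notation}
Let $\Spec R$ be a smooth connected affine complex variety of positive
dimension. The module $T=\Der_\CC R$ is finite projective, and we put
$\Omega^p_T(M)=\Hom_R(\wedge^p_RT,M)$. Let $\fg$ be a \emph{reductive
Lie algebra bundle of locally constant type}. This is a Lie algebra
over $R$, finite projective as a module, such that
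$\fg\otimes_RR'\simeq\fg_*\otimes_\CC R'$ for some faithfully flat
\'etale $R$-algebra $R'$ and some complex reductive Lie algebra $\fg_*$.

Kernels, images, quotients, tensor operations and homomorphisms out of
finitely generated modules commute with the flat extensions $R\to R'$
and $\CC\to R'$. By faithful flatness, a module built from $\fg$ in this
way is zero, or a map between two such modules is bijective, whenever
the same is true for $\fg_*$ over $\CC$. We call this \emph{testing on
the model fibre}. For instance, $\fg=\fs\oplus\fz$, where
$\fs=[\fg,\fg]$ has zero centre and $\fz$ is the centre of $\fg$.

Give $A=\Sym_R\fg$ the $R$-bilinear Poisson bracket extending the
bracket of $\fg$. Its Poisson centre is
\[
 Q=\{a\in A:\{x,a\}=0\text{ for all }x\in\fs\}.
\]
By a \emph{star product} we mean a relative differential one: an
associative $R[[\hbar]]$-bilinear product
$a\star a'=aa'+\sum_{n\ge1}\hbar^nB_n(a,a')$ on $A[[\hbar]]$, with unit
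$1$ and $R$-bilinear bidifferential coefficients, such that
\[
 \mu(a,a')=(a\star a'-a'\star a)/\hbar
\]
reduces to $\{a,a'\}$ modulo $\hbar$. We denote this algebra by
$A_\hbar$. All $\CC[[\hbar]]$-linear maps between such algebras are
automatically $\hbar$-adically continuous.

\subsection{Lifts and changes of splitting}\label{sec:lifts}
Let $(L,[-,-])$ be either $(A,\{-,-\})$ or $(A_\hbar,\mu)$, and write
$I_a=[a,-]$. A \emph{connection} on $L$ is an $R$-linear family
$(D_\xi)_{\xi\in T}$ of derivations of the product and the bracket, with
$D_\xi|_R=\xi$. On $A_\hbar$ they are required to be
$\CC[[\hbar]]$-linear. The curvature is
$F_D(\xi,\eta)=[D_\xi,D_\eta]-D_{[\xi,\eta]}$, and $d_D$ is the
covariant exterior derivative on $\Omega^\bullet_T(L)$. For
$C\in\Omega^2_T(L)$ consider the equations
\begin{equation}\label{eq:pair}
 F_D(\xi,\eta)=I_{C_{\xi\eta}},\qquad d_DC=0 .
\end{equation}

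\begin{definition}[Unfoldings and lifts]
A \emph{Hamiltonian unfolding} is a solution $(H,C)$ of~\eqref{eq:pair}
on $A$. A \emph{lift} of it to $A_\hbar$ is a solution $(D,C_\hbar)$ on
$A_\hbar$ whose reduction modulo $\hbar$ is $(H,C)$.
\end{definition}

Equations of this form appear in \v Severa's work on tight
families~\cite{Severa}, as does the following standard symmetry.

\begin{lemma}[Change of splitting]\label{lem:change}
If $(D,C)$ solves~\eqref{eq:pair} and $b\in\Omega^1_T(L)$, then so does
\[
 D^b_\xi=D_\xi+I_{b_\xi},\qquad
 C^b_{\xi\eta}=C_{\xi\eta}+(d_Db)_{\xi\eta}+[b_\xi,b_\eta].
\]
An unfolding $(H,C)$ lifts to $A_\hbar$ whenever $(H^b,C^b)$ does.
\end{lemma}
\begin{proof}
The curvature equation follows from $[D_\xi,I_a]=I_{D_\xi a}$ and
$[I_a,I_{a'}]=I_{[a,a']}$. In the graded Lie algebra
$\Omega^\bullet_T(L)$ we have $d_D^2=[C,-]$, $d_{D^b}=d_D+[b,-]$ and
$C^b=C+d_Db+\frac12[b,b]$. Graded antisymmetry and Jacobi give
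\[
 d_{D^b}C^b=[C,b]+[d_Db,b]+[b,C]+[b,d_Db]+\tfrac12[b,[b,b]]=0 .
\]
The change by $-b$ undoes the change by $b$, and both commute with
reduction modulo $\hbar$. It therefore turns a lift of $(H^b,C^b)$ into
a lift of $(H,C)$.
\end{proof}

\subsection{The enveloping algebra}\label{sec:pbw}
Let $U$ be the $\hbar$-adic completion of the $R[\hbar]$-algebra
generated by the module $\fg$ with relations $xy-yx=\hbar[x,y]$. The PBW
theorem for projective Lie algebras~\cite[Theorem~3.1]{Rinehart} says
that symmetrisation is an isomorphism of $R[[\hbar]]$-modules
$A[[\hbar]]\to U$. We use it to write $U=(A[[\hbar]],\star_0)$, and call
$\star_0$ the \emph{PBW product}. Thus
\begin{equation}\label{eq:sym}
 y_1\cdots y_d=\frac1{d!}\sum_{\tau\in S_d}
 y_{\tau(1)}\star_0\cdots\star_0y_{\tau(d)}
 \qquad(y_i\in R\oplus\fg).
\end{equation}
For $\fg_*$ the coefficients of $\star_0$ are
bidifferential~\cite{Gutt}. Their order bounds persist over $R'$, and
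hence hold on $A\subset A\otimes_RR'$. So $\star_0$ is a star product.

\begin{lemma}[Derivations of the enveloping algebra]\label{lem:der}
Let $\xi\in T$, and let $\delta:\fg\to U$ be an additive map with
\[
 \delta(rx)=\xi(r)x+r\delta(x),\qquad
 \delta[x,y]=\mu(\delta x,y)+\mu(x,\delta y).
\]
\begin{enumerate}
\item[(a)] There is a unique $\CC[[\hbar]]$-linear derivation $D$ of $U$
extending $\xi$ and $\delta$.
\item[(b)] Suppose that $\delta$ maps a submodule $\fa\subset\fg$ into
$R\oplus\fg$. If a derivation $Y$ of $A$ extends $\xi$ and
$\delta|_\fa$, then $D=Y$ on the $R$-subalgebra of $A$ generated by
$\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypotheses say that $r\mapsto r+\epsilon\xi(r)$ and
$x\mapsto x+\epsilon\delta(x)$ respect the relations of $U$. They define
a homomorphism $U\to U[\epsilon]/(\epsilon^2)$ fixing $\hbar$, whose
$\epsilon$-component is $D$. Uniqueness holds because $R$, $\fg$ and
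$\hbar$ generate a dense subring. For (b), apply $D$ to~\eqref{eq:sym}
with $y_i\in\fa$, and use~\eqref{eq:sym} again with one $y_i$ replaced
by $\delta y_i$.
\end{proof}

Taking $\xi=0$, $\delta=\ad_x$ and $\fa=\fg$ gives $\mu(x,a)=\{x,a\}$
for $x\in\fg$ and $a\in A$. In particular, $Q$ is contained in the
centre $Z(U)$.

\section{The central-rank threshold}\label{sec:reductive}

Subsection~\ref{sec:whitehead} draws two consequences from Whitehead's
lemmas, one for unfoldings and one for star products. In
Subsection~\ref{sec:casimirs} we choose generators for the Casimirs and
lift every unfolding to $U$. Subsection~\ref{sec:threshold} completes
the proof.

\subsection{Normalisation and rigidity}\label{sec:whitehead}
Whitehead's lemmas state that a complex semisimple Lie algebra has no
first or second cohomology with coefficients in a finite-dimensional
module~\cite[Section~7.8]{Weibel}. For $R$-multilinear
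Chevalley--Eilenberg cochains they give
\begin{equation}\label{eq:whitehead}
 H^1(\fs,A/\fs)=0,\qquad\text{and}\qquad
 H^2(\fg,A)=0\quad\text{if }\rank\fz\le1 .
\end{equation}
Indeed, test on the model fibre, where $A$ and $A/\fs$ are direct sums
of finite-dimensional modules. Only the case $\fg=\fs\oplus\CC z$ needs
a comment. There $z$ is central and acts on $A$ by zero, so the cochain
complex splits and $H^2(\fg,A)=H^2(\fs,A)\oplus H^1(\fs,A)=0$.

Let $P=\fs\oplus Q$. This Lie subalgebra of $A$ contains $\fg$, because
$\fz\subset Q$.

\begin{lemma}[Normalisation]\label{lem:normal}
After a change of splitting, any unfolding $(H,C)$ satisfies
\begin{equation}\label{eq:normal}
 H_\xi\fs\subset\fs,\qquad H_\xi Q\subset Q,\qquad C_{\xi\eta}\in P
 \qquad(\xi,\eta\in T).
\end{equation}
\end{lemma}
\begin{proof}
The map $\fs\to A/\fs$ induced by $H_\xi$ is $R$-linear, and it is a
cocycle because $H_\xi$ differentiates the bracket.
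By~\eqref{eq:whitehead} there is $b_\xi\in A$ with
$H_\xi x\equiv\{x,b_\xi\}$ modulo $\fs$ for all $x\in\fs$. As $T$ is
projective, $b$ can be taken $R$-linear in $\xi$. After the change by
$b$, the connection preserves $\fs$. Like any Poisson derivation,
$H_\xi$ also preserves $Q$.

Now $\{C_{\xi\eta},\fs\}=F_H(\xi,\eta)\fs\subset\fs$. Bracketing with
$\fs$ preserves degree, so the homogeneous components of $C_{\xi\eta}$
of degree other than one lie in $Q$. The remaining component lies in
$\fg\subset P$.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $\rank\fz\le1$, then for every star product there is an isomorphism
of $R[[\hbar]]$-algebras $\Phi:U\to A_\hbar$ reducing to the identity of
$A$.
\end{lemma}
\begin{proof}
Suppose that an $R$-linear map $j:\fg\to A_\hbar$ reduces to the
inclusion and satisfies
\[
 \mu(jx,jy)-j[x,y]\equiv\hbar^ne(x,y)\pmod{\hbar^{n+1}}
\]
for some $e:\wedge^2_R\fg\to A$. The inclusion itself does so with
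$n=1$. The Jacobi identity for $\mu$ makes $e$ a cocycle.
By~\eqref{eq:whitehead} there is an $R$-linear $w:\fg\to A$ with
$e(x,y)=\{x,wy\}-\{y,wx\}-w[x,y]$, and $j-\hbar^nw$ satisfies the
hypothesis with $n+1$ in place of $n$. The limit of these maps is a Lie
homomorphism $\fg\to(A_\hbar,\mu)$, so it extends to an algebra map
$\Phi:U\to A_\hbar$. Modulo $\hbar$, this is an $R$-algebra endomorphism
of $A$ fixing $\fg$, hence the identity. Therefore $\Phi$ is invertible.
\end{proof}

\subsection{Lifting to the PBW product}\label{sec:casimirs}
To quantise the Casimirs multiplicatively we need free generators for
$Q$. Those coming from $\fs$ must be preserved by the connection, and
the Killing form singles out such a choice.

\begin{lemma}[Orthogonal generators]\label{lem:generators}
There is a submodule $V\subset Q\cap\Sym_R\fs$ such that
$\Sym_R(V\oplus\fz)\to Q$ is an isomorphism, and such that $H_\xi V\subset V$ for
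every connection $H$ on $A$ preserving $\fs$.
\end{lemma}
\begin{proof}
Extend the Killing form $\langle x,y\rangle=\tr(\ad_x\ad_y)$ of $\fs$ to
$\Sym_R\fs$ by
\[
 \langle x_1\cdots x_d,\,y_1\cdots y_d\rangle
 =\sum_{\tau\in S_d}\prod_i\langle x_i,y_{\tau(i)}\rangle,
\]
with different degrees orthogonal. Let $J$ be the positive-degree part
of $Q\cap\Sym_R\fs$, and put
\[
 V=\{v\in J:\langle v,J^2\rangle=0\}.
\]
In a local frame of $\fs$, write $H_\xi|_\fs=\xi+\Gamma$ with $\Gamma$ a
matrix. Then $\ad_{H_\xi x}=\xi(\ad_x)+[\Gamma,\ad_x]$. Since
commutators have trace zero,
\[
 \xi\langle p,q\rangle=\langle H_\xi p,q\rangle+\langle p,H_\xi q\rangle
\]
holds on $\fs$, and hence on $\Sym_R\fs$. As $H_\xi$ preserves $J$ and
$J^2$, it preserves $V$.

In each degree, $V$ is the kernel of $J_d\to\Hom_R((J^2)_d,R)$. We may
therefore test the isomorphism on the model fibre. There $\fs$ has a
compact real form $\mathfrak k$, on which the Killing form is negative
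definite~\cite[Theorem~6.11]{Knapp}. Our form is definite on each
$\Sym^d_{\mathbb R}\mathfrak k$, and $J_d$ and $(J^2)_d$ are
complexifications of subspaces of it. Hence $J=V\oplus J^2$. By
Chevalley's theorem, $(\Sym\fs)^\fs=\CC\oplus J$ is a polynomial algebra
on finitely many homogeneous generators, say $\ell$ of
them~\cite[Theorem~7.3.8]{Dixmier}. The graded complement $V$ has
dimension $\ell$ and generates this algebra, by induction on degree. It
therefore generates freely. Finally, $Q=(\Sym\fs)^\fs\otimes\Sym\fz$.
\end{proof}

Since $Z(U)$ is commutative, the inclusion
$V\oplus\fz\subset Q\subset Z(U)$ extends to an $R$-algebra homomorphism
$\sigma:Q\to Z(U)$. Extend it by the identity on $\fs$ to an $R$-linear
map
\[
 \sigma:P\longrightarrow U .
\]
This map fixes $R$, $\fg$ and $V$ pointwise, so it reduces to the
inclusion $P\subset A$. It is a Lie homomorphism to $(U,\mu)$, because
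$Q$ is central in $P$ and $\sigma(Q)$ is central in $U$.

\begin{proposition}[The PBW lift]\label{prop:pbw}
Every Hamiltonian unfolding $(H,C)$ lifts to $U$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:change} and~\ref{lem:normal} we may
assume~\eqref{eq:normal}. Then $H_\xi$ maps $\fg$ into $P$. Since
$\sigma$ is an $R$-linear Lie homomorphism fixing $\fg$,
Lemma~\ref{lem:der}(a) applies to $\delta=\sigma H_\xi|_\fg$. It gives a
derivation $D_\xi$ of $U$, which by uniqueness is $R$-linear in $\xi$.
Its reduction agrees with $H_\xi$ on $R$ and $\fg$, hence on $A$.

We claim that
\begin{equation}\label{eq:intertwine}
 D_\xi\,\sigma(p)=\sigma(H_\xi p)\qquad(p\in P).
\end{equation}
For $p$ in $R$ or $\fg$ this is the definition. For $p\in V$,
Lemma~\ref{lem:der}(b) with $\fa=\fs$ gives $D_\xi p=H_\xi p$. Both $p$
and $H_\xi p$ belong to $V$, so $\sigma$ fixes them and the claim holds.
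As $\sigma$ is multiplicative on $Q$, the elements of $Q$
satisfying~\eqref{eq:intertwine} form a subring. It contains $R$, $V$
and $\fz$, so it is $Q$. This proves the claim.

Put $C_\hbar=\sigma(C)$, which reduces to $C$.
By~\eqref{eq:intertwine},
\[
 d_DC_\hbar=\sigma(d_HC)=0,\qquad
 F_D(\xi,\eta)x=\sigma\bigl(F_H(\xi,\eta)x\bigr)
 =\sigma\{C_{\xi\eta},x\}=\mu(C_{\hbar,\xi\eta},x)
\]
for $x\in\fg$. The derivations $F_D(\xi,\eta)$ and
$I_{C_{\hbar,\xi\eta}}$ thus agree on $\fg$ and vanish on $R$, so they
are equal.
\end{proof}

\subsection{Arbitrary star products}\label{sec:threshold}
It remains to transfer this lift when the centre is small and to
obstruct it otherwise. The obstruction is the one found in~\cite{CN},
written here with Gerstenhaber's exponential of commuting
derivations~\cite{Gerstenhaber}.

\begin{theorem}[Corr\^ea--Noja]\label{thm:threshold}
Let $\fg$ be a reductive Lie algebra bundle of locally constant type
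over a smooth connected affine complex variety of positive dimension,
and let $(H,C)$ be a Hamiltonian unfolding on $\fg^*$. Then $(H,C)$
lifts to the PBW product. It lifts to every relative differential star
product if and only if $\rank\fz\le1$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:pbw} gives a lift $(D,C_\hbar)$ to $U$. If
$\rank\fz\le1$ and $\Phi:U\to A_\hbar$ is as in Lemma~\ref{lem:rigid},
then $(\Phi D\Phi^{-1},\Phi C_\hbar)$ is a lift to $A_\hbar$.

Suppose that $\rank\fz\ge2$, and fix a maximal ideal $\fm\subset R$. The
base is smooth of positive dimension, so there are $f\in\fm$ and
$\xi\in T$ with $\xi(f)\notin\fm$. Since $\fz$ is a projective summand of
rank at least two, there are $u_1,u_2\in\fz$ and linear forms
$\lambda_1,\lambda_2:\fg\to R$, zero on $\fs$, with
$\Delta=\det(\lambda_i(u_j))\notin\fm$. Let $\partial_i$ be the
$R$-derivation of $A$ extending $\lambda_i$. These two derivations
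commute, and by Lemma~\ref{lem:der} they are also derivations of
$\star_0$. Define
\[
 a\star a'=\sum_{n\ge0}\frac{(\hbar^2f)^n}{n!}\,
 \partial_1^na\star_0\partial_2^na' .
\]
This product is associative: both bracketings of three factors apply
\[
 \exp\bigl(\hbar^2f(\partial_1\otimes\partial_2\otimes1
 +\partial_1\otimes1\otimes\partial_2
 +1\otimes\partial_1\otimes\partial_2)\bigr)
\]
and then multiply by $\star_0$. It is unital, has bidifferential
coefficients and agrees with $\star_0$ modulo $\hbar^2$, so it is a star
product. As $u_j$ is linear and central for $\star_0$,
\[
 [u_j,a]_\star=\hbar^2f\bigl(\lambda_1(u_j)\,\partial_2a
 -\lambda_2(u_j)\,\partial_1a\bigr)\in fA[[\hbar]],
 \qquad [u_1,u_2]_\star=\hbar^2f\Delta .
\]
A lift would provide a $\CC[[\hbar]]$-linear derivation $D_\xi$ of
$\star$ extending $\xi$. Applying it to the last identity gives
\[
 \hbar^2\xi(f\Delta)=[D_\xi u_1,u_2]_\star+[u_1,D_\xi u_2]_\star
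 \in fA[[\hbar]] .
\]
Hence $\xi(f\Delta)\in fA\cap R=fR\subset\fm$. But
$\xi(f\Delta)\equiv\xi(f)\Delta\not\equiv0$ modulo $\fm$. So no
unfolding lifts to $\star$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP}
M.~Bordemann, A.~Makhlouf and T.~Petit,
\emph{D\'eformation par quantification et rigidit\'e des alg\`ebres
enveloppantes}, J. Algebra \textbf{285} (2005), 623--648;
arXiv:math/0211416.

\bibitem{CN}
M.~Corr\^ea and S.~Noja,
\emph{Hamiltonian unfoldings and quantum obstructions},
arXiv:2607.05918 (2026).

\bibitem{Dixmier}
J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics
11, American Mathematical Society, 1996.

\bibitem{FW}
L.~Flatto and M.~M.~Wiener,
\emph{Invariants of finite reflection groups and mean value problems},
Amer. J. Math. \textbf{91} (1969), 591--598.

\bibitem{Gerstenhaber}
M.~Gerstenhaber, \emph{On the deformation of rings and algebras. III},
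Ann. of Math. (2) \textbf{88} (1968), 1--34.

\bibitem{Gutt}
S.~Gutt, \emph{An explicit $*$-product on the cotangent bundle of a Lie
group}, Lett. Math. Phys. \textbf{7} (1983), 249--258.

\bibitem{Knapp}
A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition,
Progress in Mathematics 140, Birkh\"auser, 2002.

\bibitem{NTT}
N.~Nakashima, H.~Terao and S.~Tsujie,
\emph{Canonical systems of basic invariants for unitary reflection
groups}, arXiv:1310.0570 (2013).

\bibitem{Rinehart}
G.~S.~Rinehart, \emph{Differential forms on general commutative
algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{Severa}
P.~\v Severa, \emph{Quantization of Poisson families and of twisted
Poisson structures}, Lett. Math. Phys. \textbf{63} (2003), 105--113;
arXiv:math/0205294.

\bibitem{Weibel}
C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge
Studies in Advanced Mathematics 38, Cambridge University Press, 1994.

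\end{thebibliography}

\end{document}
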